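\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Ber}{\mathsf B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\parhead}[1]{\paragraph{#1.}}

\title{Pinsker Splitting for the Low-Temperature Ising Model on a Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free Ising measure on the Cayley tree of a free group above the Kesten--Stigum threshold, where it is not a factor of i.i.d. Every free ergodic action of an amenable group has the weak Pinsker property, but over free groups the property can fail. We prove it for the low-temperature Ising model, in its strongest form: the model is isomorphic to the product of a zero-entropy system and a Bernoulli shift. The zero-entropy system is explicit, being generated by one random eigenfunction of the tree. The same conclusion holds for every positive reversible Markov chain on free groups of large enough rank.

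For all parameters above the Kesten--Stigum threshold, we prove that the Ising model splits in this way after multiplication by a Bernoulli shift of infinite entropy. In particular, it can be sampled exactly and equivariantly from its eigenfunction and i.i.d.\ noise.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be the free group of rank $r\ge2$. Its Cayley graph is a tree of degree $d+1$, where $d=2r-1$. In the \emph{free Ising model} with parameter $\lambda\in(0,1)$, the identity $o$ receives a uniform spin $\sigma_o\in\{\pm1\}$, and every other vertex independently agrees with its parent with probability $(1+\lambda)/2$. The law of $\sigma$ is $\Gamma$-invariant, so it defines a measure-preserving action $X_\lambda$.

This model is studied in statistical physics as a glassy Gibbs state \cite{GMRS20}, in information theory as broadcasting on trees \cite{EKPS00}, and in ergodic theory as a basic Markov chain over a nonamenable group \cite{Bow10}. Over $\mathbb Z$, every mixing Markov chain is isomorphic to a Bernoulli shift \cite{FO70}. On the tree, $X_\lambda$ is a factor of a Bernoulli shift if and only if $d\lambda^2\le1$ \cite{Lyo17,NSZ22,OAI26}. We ask what $X_\lambda$ looks like above this \emph{Kesten--Stigum threshold}.

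\parhead{Splitting off the entropy}
An action has the \emph{weak Pinsker property} if, for every $\varepsilon>0$, it is isomorphic to the product of a Bernoulli shift and an action of entropy less than $\varepsilon$. Thouvenot introduced the property \cite{Tho77} after Ornstein disproved Pinsker's conjecture on splitting off a factor of entropy exactly zero \cite{Orn73}. Austin proved it for all free ergodic actions of amenable groups \cite{Aus18}. Bowen showed that it can fail over free groups \cite{Bow22}, and a Markov counterexample over free products of cyclic groups appears in \cite{ABS23}.

Positive results are scarce, because no general substitute for Ornstein theory is known over nonamenable groups. To our knowledge, the weak Pinsker property was not known for $X_\lambda$ at any $\lambda$ with $d\lambda^2>1$. We prove it at low temperature. Throughout, the entropy of an action means Rokhlin entropy. This bounds every sofic entropy from above, so our results also give the sofic versions of the property.

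Write $\Ber(h)$ for the Bernoulli shift with base entropy $h$. For a directed edge $v\to c$, let $W_{v\to c}$ be the limit as $k\to\infty$ of $(d\lambda)^{-k}$ times the sum of the spins $k$ steps beyond $c$. We call these limits the \emph{waves}, and write $\Pi_\lambda$ for the factor they generate.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that
\begin{equation}\label{eq:cond}
 e\,d\,\Bigl(\frac{d(1-\lambda^2)}{d-1}\Bigr)^{(d-1)/2}<1 .
\end{equation}
Then $X_\lambda\cong\Pi_\lambda\times\Ber(h)$ for some $0<h<\infty$, and $\Pi_\lambda$ has entropy zero. In particular, $X_\lambda$ has the weak Pinsker property.
\end{theorem}

Condition \eqref{eq:cond} holds whenever $d\lambda^2>3+2\log d$. It also holds in every rank once $\lambda$ is close to $1$; in rank two, $\lambda\ge0.96$ suffices. The proof is not specific to two spins.

\begin{theorem}[General Markov chains]\label{thm:general}
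Let $P$ be a reversible transition matrix on a finite set, with positive entries. For all large enough $r$, the stationary Markov chain on $\Gamma$ with transition matrix $P$ is isomorphic to the product of a zero-entropy system and a Bernoulli shift.
\end{theorem}

\parhead{Down to the threshold}
A second argument covers the Ising model in the entire Kesten--Stigum regime, at the price of auxiliary randomness.

\begin{theorem}[Stable splitting]\label{thm:stable}
If $d\lambda^2>1$, then $\Pi_\lambda$ has entropy zero and
\[
X_\lambda\times\Ber(\infty)\cong\Pi_\lambda\times\Ber(\infty),
\]
by an isomorphism that is the identity on $\Pi_\lambda$.
\end{theorem}

The waves are equivalent to a single random eigenfunction of the adjacency operator. Theorem \ref{thm:stable} thus says that this eigenfunction is the only thing that keeps the Ising model from being a factor of i.i.d. We do \emph{not} know how to remove $\Ber(\infty)$ when $d\lambda^2>1$ and \eqref{eq:cond} fails. In that window, the weak Pinsker property of $X_\lambda$ itself remains open.

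\subsection{Related work}
Seward proved that free ergodic actions of positive entropy factor onto Bernoulli shifts \cite{Sew20}. Such factors need not split off \cite{ABS23}. Bowen asks whether vanishing of zero-dimensional sofic homology suffices for the weak Pinsker property \cite{Bow22}. We do not answer that question; our sufficient condition (Theorem \ref{thm:criterion}) is of a different kind.

\parhead{Factors of i.i.d.\ \cite{NSZ22,OAI26}}
Nam, Sly and Zhang realized the Ising model as a factor of i.i.d.\ for $\lambda\le c/\sqrt d$ and large $d$, by solving an infinite system of stochastic differential equations related to Eldan's stochastic localization \cite{Eld13}. The sharp threshold was reached in \cite{OAI26}. We use the equations of \cite{NSZ22}, conditioned on the waves. Above the threshold, the conditional correlations are random and admit no useful worst-case bound, so a different analysis is needed.

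\parhead{The waves and the pure states}
The waves are the martingale limits of Kesten and Stigum \cite{KS66}. Hopkins, Hua, Mohanty, Rajaraman and Steurer \cite{HHMRS26} show that their finite-depth versions approximate the informative nonbacktracking eigenvector of the block model. They use these sums, on disjoint branches, as independent noisy readings of the spins. We use that device in Lemmas \ref{lem:peierls} and \ref{lem:susc}. Yu and Polyanskiy \cite{YP22} proved uniqueness of the nontrivial belief propagation fixed point by a strict form of the stringy tree lemma of \cite{EKPS00}. Our inequality \eqref{eq:stringy} is an infinitesimal version of the same comparison. The free state is known to have uncountably many pure components \cite{GMRS20,JL26}.

\section{Technical overview}

Both splittings come from sampling $\sigma$ given the waves, by a procedure whose noise can be recovered from its output together with leftover i.i.d.\ randomness.

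\parhead{Sampling one spin at a time}
Give the vertices i.i.d.\ uniform times, and draw each spin from its conditional law given the waves and the earlier spins. This order has no first element, so it is not clear that the noise determines the spins. Following Yamada and Watanabe \cite{YW71}, we compare two copies driven by the same noise. At low temperature, two configurations with the same waves disagree only on small clusters. Van den Berg's swapping argument \cite{vdB93} then shows that a density $D$ of past disagreements moves the conditional laws by $O(D\log(1/D))$. This is small enough to force $D=0$.

\parhead{Paying for the noise}
An exact isomorphism needs noise of finite entropy, and that noise must come from $X_\lambda$ itself. We first split off a small Bernoulli reservoir, using the spins on an independent set. We then process the times in short windows. Each window borrows less entropy than the reservoir holds, and returns at least as much as it borrowed. The real-valued times are produced from a separate small piece of the reservoir, which is possible because $\Gamma$ is free.

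\parhead{Near the threshold}
Here we can control conditional correlations only in $\ell^2$, so we reveal the spins gradually through Gaussian noise. The main estimate is that the conditional $\ell^2$ susceptibility at a vertex has an exponential tail. Its first moment is bounded by telescoping an information inequality along the tree: each branch point loses information, and the total loss is at most a constant. The tail bound makes the covariance matrix grow at most linearly with the distance from the root. That is exactly enough to control the dependence of the sampler on distant noise.

\section{Preliminaries}

\subsection{Systems and entropy}
A \emph{system} is a measure-preserving action of $\Gamma$ on a standard probability space. We identify factors with invariant $\sigma$-algebras. A \emph{process} is an equivariant family $x=(x_v)_{v\in\Gamma}$ of random variables, and $Z\vee x$ is the system generated by $Z$ and $x$. The symbol $\cong_Z$ denotes an isomorphism that is the identity on a common factor $Z$. The \emph{Rokhlin entropy} of an ergodic system is the infimum of the Shannon entropies of its generating partitions. We use four known results.

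\begin{fact}[\cite{Orn70,Ste75}]
Bernoulli shifts over $\Gamma$ with equal base entropy are isomorphic. Hence $\Ber(h)\times\Ber(h')\cong\Ber(h+h')$.
\end{fact}

\begin{fact}[\cite{Bow11}]\label{fact:bowen}
For every $h>0$, the system $\Ber(h)$ factors onto $\Ber(\infty)$, the i.i.d.\ process with uniform labels in $[0,1]$.
\end{fact}

\begin{fact}[Relative Ornstein theorem, special case \cite{Tho75,Kie84}]\label{fact:thouvenot}
Let $(u_n,x_n)_{n\in\mathbb Z}$ be stationary, ergodic and finite-valued. Suppose that, given $u$, the $x_n$ are independent and the law of $x_n$ is a function of $u_n$. Then the $\mathbb Z$-system of $(u,x)$ is generated by $u$ and an i.i.d.\ process that is independent of $u$ and has entropy $H(x_0\mid u)$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{Sew18}}]\label{fact:seward}
Suppose a free system is generated by a closed invariant subspace of $L^2$, no nonzero subrepresentation of which embeds in $\ell^2(\Gamma)$. Then the system has Rokhlin entropy zero.
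\end{fact}

\subsection{Markov chains and their waves}
Let $P$ be positive and reversible on a set of size $q$, with stationary law $\pi$. Let $X$ be the stationary Markov chain $\sigma$ on the tree. It is mixing.

For finite $F\subset\Gamma$, the law of $\sigma_F$ given all other spins is a positive kernel that depends only on the spins adjacent to $F$. This \emph{Gibbs property} survives conditioning on any factor contained in the tail $\sigma$-algebra, and on further spins outside $F$.

The \emph{branch} of a directed edge $v\to c$ is the component of $c$ after the edge is removed. For a finite subtree $F$, let $\partial F$ be the set of directed edges leaving $F$. Then $|\partial F|=(d-1)|F|+2$.

\begin{definition}[Waves]
Fix an orthonormal eigenbasis of $P$ in $L^2(\pi)$. For each nonconstant basis vector $\phi$ whose eigenvalue $\theta$ satisfies $d\theta^2>1$, let
\[
 W^\phi_{v\to c}=\lim_{k\to\infty}(d\theta)^{-k}\sum_u\phi(\sigma_u),
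\]
where $u$ ranges over the vertices of the branch of $v\to c$ at distance $k$ from $c$. Let $W_{v\to c}$ be the vector of these limits, and let $\Pi$ be the factor generated by all the $W_{v\to c}$.
\end{definition}

The sums form a martingale whose $k$th increment has second moment $(1-\theta^2)(d\theta^2)^{-k}$. Therefore the limits exist, and
\begin{equation}\label{eq:wave}
\E[W^\phi_{v\to c}\mid\sigma_c]=\phi(\sigma_c),\qquad
\E\bigl(W^\phi_{v\to c}-\phi(\sigma_c)\bigr)^2=\frac{1-\theta^2}{d\theta^2-1},\qquad
W^\phi_{v\to c}=\frac1{d\theta}\sum_{c'\sim c,\ c'\ne v}W^\phi_{c\to c'} .
\end{equation}
The factor $\Pi$ lies in the tail $\sigma$-algebra. Given $\sigma_F$, the branches of $\partial F$ are independent, and hence so are their waves.

For the Ising model, $\phi(\sigma)=\sigma$ and $\theta=\lambda$. By Cauchy--Schwarz and \eqref{eq:wave},
\begin{equation}\label{eq:kappa}
\E\bigl[\E[\sigma_v\mid W_{v\to c}]^2\bigr]\ge\frac{(\E\,\sigma_vW_{v\to c})^2}{\E W_{v\to c}^2}=\frac{d\lambda^2-1}{d-1}=:\kappa .
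\end{equation}

\begin{lemma}[The waves have zero entropy]\label{lem:zero}
If some $\phi$ as above exists, then $\Pi$ is nontrivial and free, and has Rokhlin entropy zero.
\end{lemma}

\begin{proof}
By \eqref{eq:wave}, $\Pi$ is nontrivial. It is mixing and $\Gamma$ is torsion-free, so each $g\ne o$ acts on it ergodically and nontrivially. Hence $\Pi$ is free.

Fix $\phi$, drop it from the notation, and put $f(v)=\sum_{c\sim v}W_{v\to c}$. The recursion in \eqref{eq:wave} gives
\[
f(c)=d\theta\,W_{v\to c}+W_{c\to v},\qquad f(v)=W_{v\to c}+d\theta\,W_{c\to v}.
\]
Since $|d\theta|>1$, the function $f$ determines $W$. Summing both identities over $c\sim v$ gives
\[
\sum_{c\sim v}f(c)=(d\theta+1/\theta)f(v).
\]
We have $|d\theta+1/\theta|>2\sqrt d$, whereas the sum of the generators and their inverses has norm $2\sqrt d$ on $\ell^2(\Gamma)$. So every intertwiner into $\ell^2(\Gamma)$ annihilates $f(o)$ and its translates. Apply Fact \ref{fact:seward} to the closed span of these vectors over all $\phi$.
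\end{proof}

\section{Exact splitting at low temperature}

Given two configurations $\tau,\tau'$, let $\mathcal C(\tau,\tau')$ be the connected component of $o$ in $\{v:\tau_v\ne\tau'_v\}$. It is empty if $\tau_o=\tau'_o$. This section proves the following criterion.

\begin{theorem}[Splitting criterion]\label{thm:criterion}
Suppose that $\Pi$ is nontrivial. Suppose also that there are $C<\infty$ and $\gamma<1$ such that every coupling $(\tau,\tau')$ of two copies of $\sigma$ with the same waves satisfies
\begin{equation}\label{eq:cluster}
\Pr\bigl(|\mathcal C(\tau,\tau')|\ge n\bigr)\le C\gamma^n\qquad(n\ge1).
\end{equation}
Then $X\cong_\Pi\Pi\times\Ber(h)$ for some $0<h<\infty$.
\end{theorem}

We first check the hypothesis and deduce Theorems \ref{thm:main} and \ref{thm:general}. Let $\nu_a$ be the density of $W_{v\to c}$ given $\sigma_v=a$, with respect to the unconditional law $\nu$ of $W_{v\to c}$. Put
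\[
b=\max_{a\ne a'}\int\sqrt{\nu_a\nu_{a'}}\,d\nu .
\]

\begin{lemma}[Equal waves force small clusters]\label{lem:peierls}
If $\gamma:=ed(q-1)b^{d-1}<1$, then \eqref{eq:cluster} holds with $C=2$.
\end{lemma}

\begin{proof}
Fix a subtree $F\ni o$ with $n$ vertices. For an assignment $x$ of spins to $F$, let
\[
L(x)=\prod_{(v\to c)\in\partial F}\nu_{x_v}(W_{v\to c}).
\]
Call $\sigma$ \emph{ambiguous} if $L(x)\ge L(\sigma_F)$ for some $x$ that differs from $\sigma$ at every vertex of $F$. Condition on $\sigma_F$ and apply Markov's inequality to $\sqrt{L(x)/L(\sigma_F)}$. By independence of the branches, $\sigma$ is ambiguous with probability at most $(q-1)^nb^{(d-1)n}$.

If $\tau$ and $\tau'$ have the same waves, they have the same function $L$. If they also differ throughout $F$, one of them is ambiguous. Finally, the number of choices of $F$ is
\[
\frac{d+1}{(d-1)n+2}\binom{dn}{n-1}\le(ed)^n. \qedhere
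\]
\end{proof}

The next lemma is proved in Section \ref{sec:ci}.

\begin{lemma}[Conditionally independent extensions]\label{lem:ci}
Let $Z$ be mixing. Let $x$ be a countable-valued process whose coordinates are independent given $Z$, with $h=H(x_o\mid Z)<\infty$.
\begin{enumerate}
\item[(a)] If both $x_o$ and its conditional law given $Z$ take finitely many values, then $Z\vee x\cong_Z Z\times\Ber(h)$.
\item[(b)] In general, $(Z\vee x)\times\Ber(\delta)\cong_Z Z\times\Ber(h+\delta)$ for every $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:cond} implies $d\lambda^2>1$. With $m=\E[\sigma_v\mid W_{v\to c}]$ we have $\nu_\pm=1\pm m$. So \eqref{eq:kappa} gives
\[
b=\E\sqrt{1-m^2}\le\sqrt{1-\kappa}=\sqrt{d(1-\lambda^2)/(d-1)}.
\]
Apply Lemma \ref{lem:peierls}, Theorem \ref{thm:criterion} and Lemma \ref{lem:zero}.
\end{proof}

The sufficient condition $d\lambda^2>3+2\log d$ follows from $(1-\kappa)^{(d-1)/2}\le e^{-(d\lambda^2-1)/2}$.

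\begin{proof}[Proof of Theorem \ref{thm:general}]
Group together the states with equal rows. By reversibility, $P(a,a')/\pi(a')$ depends only on the groups of $a$ and $a'$. So the groups form a positive reversible chain with distinct rows. Given that chain, the spins are independent, with law $\pi$ restricted to each group. By Lemma \ref{lem:ci}(a), we may assume that $P$ has distinct rows and $q\ge2$.

For large $d$, every nonzero eigenvalue satisfies $d\theta^2>1$. The corresponding eigenfunctions separate the states, because the rows are distinct. By \eqref{eq:wave}, some function of $W_{v\to c}$ then equals $\sigma_c$ with probability tending to $1$ as $d\to\infty$. The integrals defining $b$ can only increase when the observation is replaced by a function of it. Hence
\[
\limsup_{d\to\infty}b\le\max_{a\ne a'}\sum_z\sqrt{P(a,z)P(a',z)}<1,
\]
and Lemma \ref{lem:peierls} applies for large $d$. Conclude by Theorem \ref{thm:criterion} and Lemma \ref{lem:zero}.
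\end{proof}

To prove Theorem \ref{thm:criterion}, we need to draw from a distribution exactly, with noise of finite entropy, in a way that depends almost Lipschitz-continuously on the distribution. Section \ref{sec:coin} gives a randomized variant of the digit-by-digit method of \cite{KY76}.

\begin{lemma}[A stable sampler with finite entropy]\label{lem:coin}
Fix $c_0>0$. There are a countable-valued variable $J$ with $H(J)<\infty$, an independent variable $U$, a measurable function $\chi$ and a constant $C$ such that the following hold for all probability vectors $p,p'\in[c_0,1]^q$.
\begin{enumerate}
\item[(a)] Given $U$, the law of $\chi(p,J,U)$ is $p$.
\item[(b)] For every $\eta\in(0,1]$,
\[
\Pr\bigl(\chi(p,J,U)\ne\chi(p',J,U)\bigr)\le C\|p-p'\|_1\log\log(16/\eta)+C\eta .
\]
\end{enumerate}
\end{lemma}

We take $c_0$ to be the smallest conditional probability of a spin given its neighbors.

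\parhead{The reservoir}
Since $\Pi$ is free, there is an equivariant $\Pi$-measurable set $S\subset\Gamma$ with $\Pr(o\in S)>0$ and no two adjacent vertices. Let $Z=\Pi\vee(\sigma_v)_{v\notin S}$. By the Gibbs property, the spins on $S$ are independent given $Z$, with laws determined by their neighbors. Lemma \ref{lem:ci}(a) gives
\begin{equation}\label{eq:reservoir}
X\cong_Z Z\times\Ber(c)\cong_Z Z\times R\times\Ber(c/2),\qquad R=\Ber(c/2),
\end{equation}
for some $0<c<\infty$. By Fact \ref{fact:bowen}, $R$ has an i.i.d.\ factor $(T_v,U_v)$, where $T_v$ is uniform on $[0,1]$ and $U_v$ is an independent copy of $U$. Inside $Z\times R$, define
\[
A_t=\{v\notin S:T_v<t\},\qquad Z_t=\Pi\vee R\vee(\sigma_v)_{v\in A_t}.
\]
Thus $Z_0=\Pi\times R$ and $Z_1=Z\times R$. The main step, proved in Section \ref{sec:window}, removes the spins in one window of time.

\begin{lemma}[One window]\label{lem:window}
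Assume \eqref{eq:cluster}. For $0\le s<t\le1$ there is a finite $a\ge0$ such that, for every $k>(t-s)H(J)$,
\[
Z_t\times\Ber(k)\cong_{Z_s}Z_s\times\Ber(k+a).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Choose $N$ with $H(J)/N<c/2$. By \eqref{eq:reservoir}, $X\cong_\Pi Z_1\times\Ber(c/2)$. Apply Lemma \ref{lem:window} to the $N$ windows of length $1/N$, from last to first. The Bernoulli factor never shrinks, so each application is allowed. We end with $\Pi\times R\times\Ber(k)$ for some finite $k$.
\end{proof}

\subsection{Conditionally independent extensions}\label{sec:ci}

\begin{proof}[Proof of Lemma \ref{lem:ci}]
Every system below is a factor of $Z\times\Ber(\infty)$, and hence is mixing.

(a) We use Stepin's method of working along cosets \cite{Ste75}. Let $u_v$ be the conditional law of $x_v$, and let $g$ be a generator of $\Gamma$. Apply Fact \ref{fact:thouvenot} to $(u_{g^n},x_{g^n})_n$ to get an i.i.d.\ process $(y_{g^n})_n$. The law of $(x_{g^n})_n$ given $Z$ depends only on $(u_{g^n})_n$, so $(y_{g^n})_n$ is independent of $Z$.

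Extend $y$ to $\Gamma$ by equivariance. On each coset $v\langle g\rangle$, the processes $x$ and $y$ determine each other given $Z$. Distinct cosets are independent given $Z$. So $y$ is i.i.d.\ and independent of $Z$, and $Z\vee y=Z\vee x$.

(b) Call an extension \emph{elementary} if it is a countable tower of extensions as in (a), with summable entropies. By (a), it is the product of its base with a Bernoulli shift of the total entropy.

We claim that for each $\varepsilon>0$ there is an $\mathbb N$-valued process $y$ with the following properties: the pairs $(x_v,y_v)$ are independent given $Z$, we have $H(y_o)\le\varepsilon$, and $Z\vee x\vee y$ is elementary over $Z$.

To see this, let $p$ be the conditional law of $x_o$. Choose $Z$-measurable vectors $0=p^0\le p^1\le\cdots$ increasing to $p$. We can arrange that each $p^j$ is finitely supported and takes finitely many values, and that $\E\|p-p^j\|_1\le\varepsilon'2^{-j}$ for $j\ge1$. Draw $y$ independently at each site so that
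\[
\Pr(x_o=i,\ y_o=j\mid Z)=p^j(i)-p^{j-1}(i).
\]
At stage $j$, reveal the sites with $y_v=j$ and the values of $x$ there. Each stage is an extension as in (a). Also $H(y_o)\to0$ as $\varepsilon'\to0$. This proves the claim.

Now we apply an Eilenberg swindle. Put $x^0=x$. Obtain $x^{k+1}$ by applying the claim to $x^k$ over $Z\vee x^0\vee\dots\vee x^{k-1}$, with $\varepsilon=\delta2^{-k-1}$. Let $E=Z\vee\bigvee_kx^k$, and let $\delta'\le\delta$ be the sum of the conditional entropies of $x^1,x^2,\dots$. Grouping the tower as $(x^0,x^1),(x^2,x^3),\dots$ gives $E\cong_ZZ\times\Ber(h+\delta')$. Grouping it as $x^0,(x^1,x^2),\dots$ gives $E\cong_Z(Z\vee x)\times\Ber(\delta')$. Multiply both by $\Ber(\delta-\delta')$.
\end{proof}

\subsection{A stable sampler with finite entropy}\label{sec:coin}

\begin{proof}[Proof of Lemma \ref{lem:coin}]
It suffices to simulate a coin of bias $p\in[0,1]$. Indeed, a $q$-valued variable is a function of $q-1$ independent coins with biases $p(i)/(p(i)+\dots+p(q))$, and these biases are Lipschitz on $[c_0,1]^q$.

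Let $n_1=4$, $n_{j+1}=2^{n_j}$ and $w_j=\prod_{i<j}(2/n_i)$. Draw independent $I_j$, uniform on $\{1,\dots,n_j\}$, until the first $j$ with $I_j\le n_j-2$. Let $J$ be the final pair $(j,I_j)$. Level $j$ is reached with probability $w_j$. Since $w_j\log_2n_j=2w_{j-1}$ for $j\ge2$, we have $H(J)\le\sum_jw_j\log n_j<\infty$.

Let $U=(U^j)_{j\ge1}$ be i.i.d.\ uniform on $[0,1]$. Put $p_1=p$. Recursively, let $k_j$ be the point of $\{0,\dots,n_j-2\}$ nearest to $\lfloor n_jp_j-U^j\rfloor$, and let
\[
p_{j+1}=(n_jp_j-k_j)/2\in[0,1].
\]
If $J=(j,i)$, output heads exactly when $i\le k_j$. The identity $p_j=k_j/n_j+(2/n_j)p_{j+1}$ gives $p=\sum_jw_jk_j/n_j$, which is (a).

For (b), run the recursion also from $p'$, and put $\delta_j=\E|p_j-p_j'|$. Averaging over $U^j$ gives $\E|k_j-k'_j|\le n_j\delta_j$. Hence $\delta_{j+1}\le n_j\delta_j$, and so $w_j\delta_j\le2^{j-1}|p-p'|$. For every $L$, the two outputs therefore differ with probability at most
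\[
\sum_{j\le L}\frac{w_j}{n_j}\E|k_j-k_j'|+w_{L+1}\le2^L|p-p'|+w_{L+1}.
\]
Take the least $L\ge1$ with $w_{L+1}\le\eta$. If $L\ge4$, then $\eta<w_L\le2/n_{L-1}$, so
\[
2^{L-3}\le n_{L-3}=\log_2\log_2n_{L-1}\le\log_2\log_2(2/\eta).
\]
Thus $2^L\le C\log\log(16/\eta)$ in all cases.
\end{proof}

\subsection{The noise determines the spins}\label{sec:window}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Let $p_v^\theta$ be the conditional law of $\sigma_v$ given $(\Pi,T,\sigma_{A_\theta})$, and put $p_v=p_v^{T_v}$. Call the vertices of $A_t\setminus A_s$ \emph{active}.

Extend $Z_t$ by drawing $J_v$ independently at each active $v$, from the law of $J$ conditioned on $\chi(p_v,J,U_v)=\sigma_v$. At other vertices $J_v$ is a blank symbol. Write $\xi_v=(J_v,U_v)$ and $\mathcal E=(\Pi,T,\sigma_{A_s})$.

\emph{The noise is independent.}
Condition on $\mathcal E$, and let $v$ be active. Given all the earlier pairs $(\sigma_u,\xi_u)$, the spin $\sigma_v$ has law $p_v$. By Lemma \ref{lem:coin}(a), $\xi_v$ then has the law of $(J,U)$, independently of those pairs. Applying this along finite sets of active vertices, in order of time, gives two conclusions.
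\begin{enumerate}
\item[(i)] The $J_v$ at active vertices are i.i.d.\ given $Z_s$.
\item[(ii)] Given $\mathcal E$, for each $\theta$, the active noise with times at least $\theta$ is independent of the active spins and noise with times less than $\theta$.
\end{enumerate}

We will show that $\sigma_{A_t}$ is determined by $Z_s$ and $(J_v)$. This proves the lemma, as follows. It gives $Z_t\vee(J_v)=Z_s\vee(J_v)$. Put $h_t=H(J_o\mid Z_t)$ and $h_s=H(J_o\mid Z_s)$, so that $h_t\le h_s\le(t-s)H(J)$. Applying Lemma \ref{lem:ci}(b) over both bases, we get
\[
Z_t\times\Ber(h_t+\delta)\cong_{Z_s}Z_s\times\Ber(h_s+\delta)\qquad\text{for every }\delta>0.
\]
Take $\delta=k-h_t$ and $a=h_s-h_t$.

\emph{Two copies.}
Let $\sigma$ and $\sigma'$ be conditionally independent copies of the spins on $A_t$, given $Z_s\vee(J_v)$. Define $p_v'^{\,\theta}$ from $\sigma'$. For $s\le\theta\le t$, put
\[
D(\theta)=\Pr(o\in A_\theta,\ \sigma_o\ne\sigma'_o).
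\]
We must show that $D(t)=0$. We first prove
\begin{equation}\label{eq:loglip}
\E\|p_o^\theta-p_o'^{\,\theta}\|_1\le C\,D(\theta)\log\bigl(16/D(\theta)\bigr).
\end{equation}

Given $(\Pi,T,\sigma_{A_\theta},\sigma'_{A_\theta})$, independently complete $\sigma_{A_\theta}$ and $\sigma'_{A_\theta}$ to full configurations $\tau$ and $\tau'$, each according to its conditional law. This gives an invariant coupling of two copies of the chain with the same waves. By \eqref{eq:cluster}, the cluster $\mathcal C=\mathcal C(\tau,\tau')$ is finite almost surely.

Fix a finite connected $F\ni o$ disjoint from $A_\theta$. On the event $\mathcal C=F$, the two configurations agree at all vertices adjacent to $F$. By the Gibbs property, exchanging $\tau_F$ with $\tau'_F$ preserves this event and the conditional law on it. So the event contributes equally to $p_o^\theta$ and $p_o'^{\,\theta}$. Summing over $F$, and then using the mass transport principle,
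\[
\E\|p_o^\theta-p_o'^{\,\theta}\|_1\le2\,\E|\mathcal C\cap A_\theta|=2\,\E\bigl[|\mathcal C|;\ o\in A_\theta\bigr]\le2\sum_{n\ge1}\min\{D(\theta),C\gamma^n\}.
\]
This proves \eqref{eq:loglip}.

\emph{Closing the inequality.}
By (ii), given $\mathcal E$, the conditional law of $\sigma_{A_\theta}$ given all the noise depends only on the noise before time $\theta$. This has two consequences. First, at an active vertex $v$, the variable $\xi_v$ is independent of the pair $(p_v,p_v')$ given $\mathcal E$. Second,
\[
G(\theta)=\E\bigl[\|p_o^\theta-p_o'^{\,\theta}\|_1\bigm|\Pi,T\bigr]
\]
depends on $T$ only through $(\min\{T_v,\theta\})_v$. Therefore
\[
\E[G(\theta)\mid T_o=\theta]=\E[G(\theta)\mid T_o\ge\theta]\le\frac{\E G(\theta)}{1-\theta}.
\]

When $o$ is active, $\sigma_o=\chi(p_o,\xi_o)$ and $\sigma_o'=\chi(p'_o,\xi_o)$. Condition on $T_o=x$ and apply Lemma \ref{lem:coin}(b) with $\eta=D(x)$, letting $\eta\downarrow0$ if $D(x)=0$. Together with \eqref{eq:loglip}, this yields
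\[
D(\theta)\le C\int_s^\theta\frac{\Phi(D(x))}{1-x}\,dx,\qquad
\Phi(D)=D\,\log\frac{16}D\,\log\log\frac{16}D .
\]
The function $\Phi$ is increasing on $[0,1]$, and $\int_0^1 dD/\Phi(D)=\infty$. Osgood's lemma gives $D(\theta)=0$ for all $\theta<t$. Since $D$ is continuous, $D(t)=0$.
\end{proof}

\section{Stable splitting down to the Kesten--Stigum threshold}

In this section $\sigma$ is the Ising model, $d\lambda^2>1$, and $\beta=\operatorname{artanh}\lambda$. Let $(N_v)$ be independent standard Brownian motions, independent of $\sigma$. Define
\[
Y_v(t)=t\sigma_v+N_v(t),\qquad m_v(t)=\E[\sigma_v\mid\mathcal G_t],\qquad I_v(t)=Y_v(t)-\int_0^tm_v(x)\,dx,
\]
where $\mathcal G_t$ is generated by $\Pi$ and the paths of $Y$ up to time $t$. The $I_v$ are continuous $\mathcal G_t$-martingales with the brackets of independent Brownian motions. By L\'evy's characterization, they are independent Brownian motions, independent of $\mathcal G_0=\Pi$. Our task is to recover $Y$ from $\Pi$ and $I$.

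\parhead{Finite volume}
Fix $t_*>0$, times $s\le t\le t_*$, and a ball $\Lambda$ centered at $o$. Let $\mathcal G_t^\Lambda$ be generated by $\mathcal G_s$ and the paths $Y_v$, $v\in\Lambda$, up to time $t$.

By the recursion in \eqref{eq:wave}, $\Pi$ is generated by the waves that point away from $\Lambda$, on $\partial\Lambda$ and beyond. So $\mathcal G_t^\Lambda$ consists of one observation at each vertex of $\Lambda$ and one for each branch of $\partial\Lambda$. These observations are independent given $\sigma_\Lambda$, and symmetric under a global sign flip. The posterior of $\sigma_\Lambda$ is therefore an Ising measure on $\Lambda$ with coupling $\beta$ and fields $Y_v(t)+h_v$, where $h_v$ is $\mathcal G_s$-measurable.

Let $m^\Lambda(t)=M(Y_\Lambda(t))$ be its mean, and let $K_t=\nabla M(Y_\Lambda(t))$ be its covariance matrix. Let $\rho_t(u,v)$ be its correlation coefficients. As above,
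\begin{equation}\label{eq:sde}
Y_\Lambda(t)=Y_\Lambda(s)+\int_s^tM(Y_\Lambda(x))\,dx+I^\Lambda(t),
\end{equation}
where $I^\Lambda$ is a Brownian motion started at time $s$ and independent of $\mathcal G_s$. The linearization of \eqref{eq:sde} is given by
\[
\partial_t\Psi_{t,x}=K_t\Psi_{t,x},\qquad\Psi_{x,x}=\mathrm{Id}.
\]
Write $|u|=\dist(o,u)$. All constants below may depend on $d,\lambda,t_*$, but not on $\Lambda,s,t$.

We need two lemmas, proved in Sections \ref{sec:susc} and \ref{sec:sens}.

\begin{lemma}[The susceptibility has an exponential tail]\label{lem:susc}
There are $\alpha>0$ and $C<\infty$ such that, for every $w\in\Lambda$ and every integer $p\ge1$, the variable
\[
Q_w=\sum_{u\in\Lambda}e^{\alpha\dist(w,u)}\rho_t(w,u)^2
\]
satisfies $\E Q_w^p\le C^pp!$.
\end{lemma}

\begin{lemma}[Distant noise matters little]\label{lem:sens}
There are $a_0>0$ and $\delta\in(0,1]$ such that, if $s\le x\le t\le\min\{s+\delta,t_*\}$, then
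\[
\E\sum_{u\in\Lambda}e^{a_0|u|}\bigl(\Psi_{t,x}-\mathrm{Id}\bigr)(o,u)^2\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The entropy statement is Lemma \ref{lem:zero}. For the splitting, we use a compactness argument on Wiener space in the spirit of \cite{DMN92}.

Fix $s<t\le\min\{s+\delta,t_*\}$, and condition on $\mathcal G_s$. Since $M$ is smooth and Lipschitz, \eqref{eq:sde} has a unique solution $Y^\omega$ for each continuous driving path $\omega$. Put
\[
f(\omega)=\int_s^tM_o(Y^\omega(x))\,dx .
\]
Then $|f|\le1$ and $f(I^\Lambda)=\int_s^tm_o^\Lambda(x)\,dx$. At $I^\Lambda$, the Malliavin derivative of $f$ in coordinate $u$ at time $x$ equals $(\Psi_{t,x}-\mathrm{Id})(o,u)$.

Fix $\varepsilon>0$ and a radius $L$ less than that of $\Lambda$. Let $\tilde\omega$ be an independent Brownian motion, and define $g(\omega)=\E f(\omega')$, where
\[
\omega'_u=\begin{cases}e^{-\varepsilon}\omega_u+\sqrt{1-e^{-2\varepsilon}}\,\tilde\omega_u,&|u|\le L,\\ \tilde\omega_u,&|u|>L.\end{cases}
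\]
Consider a Wiener chaos component of $f$ of order $i$ in the coordinates $|u|\le L$ and order $j$ in the others. Passing from $f$ to $f-g$ multiplies it by $1-e^{-\varepsilon i}\mathbf 1_{j=0}$, whose square is at most $\varepsilon i+j$. Summing over components and applying Lemma \ref{lem:sens},
\begin{equation}\label{eq:smooth}
\E\bigl(f(I^\Lambda)-g(I^\Lambda)\bigr)^2\le\varepsilon+e^{-a_0L}.
\end{equation}

Since $|f|\le1$, the Cameron--Martin formula shows that
\[
|g(\omega+z)-g(\omega)|^2\le C_\varepsilon\sum_{|u|\le L}\int_s^t\dot z_u(x)^2\,dx
\]
for every path $\omega$ and every absolutely continuous shift $z$. The paths $I^\Lambda_u$ and $I_u-I_u(s)$ differ by a shift with derivative $m_u-m_u^\Lambda$. By martingale convergence, $m_u^\Lambda(x)\to m_u(x)$ in $L^2$ as $\Lambda\uparrow\Gamma$. Consequently, in $L^2$,
\[
g(I^\Lambda)-g(I-I(s))\to0\qquad\text{and}\qquad f(I^\Lambda)\to\int_s^tm_o(x)\,dx .
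\]
With \eqref{eq:smooth}, this places $\int_s^tm_o$ within $L^2$ distance $(\varepsilon+e^{-a_0L})^{1/2}$ of the $(\mathcal G_s\vee I)$-measurable functions. Let $\varepsilon\to0$ and $L\to\infty$. Then $Y_o(t)$ is $(\mathcal G_s\vee I)$-measurable, and by invariance so is every $Y_v(t)$.

Induction over intervals of length $\delta$ gives $\mathcal G_{t_*}\subset\Pi\vee I$, for every $t_*$. Finally, $\sigma_v=\lim_{t\to\infty}Y_v(t)/t$, so $\sigma\vee N=\Pi\vee I$. Both $N$ and $I$ are i.i.d.\ processes with a nonatomic standard base, and hence are copies of $\Ber(\infty)$.
\end{proof}

\subsection{The susceptibility}\label{sec:susc}

We prove Lemma \ref{lem:susc}, dropping $t$ from the notation. We first replace $\rho$ by a quantity with better independence properties.

For distinct $u,v\in\Lambda$, let $p_{\pm\pm}$ be the posterior law of $(\sigma_u,\sigma_v)$. Put
\[
A=\sqrt{p_{++}p_{--}},\qquad B=\sqrt{p_{+-}p_{-+}},\qquad\bar\rho(u,v)=\frac{A-B}{A+B},
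\]
and set $\bar\rho(u,u)=1$. The covariance of the two spins is $4(A^2-B^2)\ge0$. By Cauchy--Schwarz, each standard deviation is at least $2(A+B)$. So $0\le\rho\le\bar\rho$, with equality for a suitable choice of fields at $u$ and $v$. The ratio $A/B$ does not depend on those two fields. In particular, $\bar\rho=\lambda$ on edges.

Correlation coefficients of a binary Markov chain multiply along paths. Hence, for $w$ on the path from $u$ to $v$,
\[
\rho(u,v)=\rho(u,w)\rho(w,v),\qquad\bar\rho(u,v)\le\bar\rho(u,w)\bar\rho(w,v).
\]

The variable $\bar\rho(u,v)$ depends only on the observations at the interior vertices of the path and in the branches hanging from them. It is unchanged when all these observations are flipped, so its law given $\sigma_u$ does not depend on $\sigma_u$. Exploring outward from a root therefore gives the following.

\begin{itemize}
\item[($*$)] Suppose a subtree of $\Lambda$ is cut into paths that meet only at their endpoints. Then the values of $\bar\rho$ on these paths are independent.
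\end{itemize}

\begin{lemma}[First moment]\label{lem:first}
There is $C_0$ such that $\sum_{u\in\Lambda}\E\bar\rho(v,u)^2\le C_0$ for every $v\in\Lambda$.
\end{lemma}

\begin{proof}
\emph{The loss at one branch point.}
Represent a symmetric observation of a uniform spin by its posterior mean $a\in(-1,1)$. Two conditionally independent observations $a,b$ combine to $a\oplus b=(a+b)/(1+ab)$. Their joint law has density $1+ab$ with respect to the product of their laws.

For an even convex $C^2$ function $\varphi$, define
\[
(\varphi*b)(x)=\E\bigl[(1+xb)\varphi(x\oplus b)\bigr],\qquad\mathcal D(\varphi;a)=\E[a\varphi'(a)]\ge0 .
\]
Then $\E\varphi(a\oplus b)=\E(\varphi*b)(a)$. Differentiating twice gives
\begin{equation}\label{eq:second}
(\varphi*b)''(x)=\E\Bigl[\varphi''(x\oplus b)\frac{(1-b^2)^2}{(1+xb)^3}\Bigr]\ge\frac18\,\E(1-b^2)^2\cdot\inf\varphi''.
\end{equation}
So $\varphi*b$ is again even and convex. We claim that
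\begin{equation}\label{eq:stringy}
\mathcal D(\varphi;a\oplus b)\ge\mathcal D(\varphi*b;a)+\mathcal D(\varphi*a;b)+2\inf\varphi''\cdot\E[a^2(1-a^2)]\,\E[b^2(1-b^2)] .
\end{equation}

The magnitudes $|a|$ and $|b|$ are independent, so we may condition on $|a|=x$ and $|b|=y$. Put $z_\pm=(x\pm y)/(1\pm xy)$. Then
\[
\E\varphi(a\oplus b)=\sum_\pm\tfrac12(1\pm xy)\varphi(z_\pm).
\]
Applying $x\partial_x+y\partial_y$ to this expression gives
\[
\mathcal D(\varphi*b;a)+\mathcal D(\varphi*a;b)=\mathcal D(\varphi;a\oplus b)-xy\int_{|z_-|}^{z_+}z\varphi''(z)\,dz .
\]
Now \eqref{eq:stringy} follows from
\[
z_+^2-z_-^2=\frac{4xy(1-x^2)(1-y^2)}{(1-x^2y^2)^2}\ge4xy(1-x^2)(1-y^2).
\]

\emph{Telescoping.}
Fix a neighbor $v_1\in\Lambda$ of $v$. We work in the branch of $v\to v_1$, oriented away from $v$, and ignore all observations outside it. At a vertex $u\in\Lambda$ of this branch there are $d+1$ conditionally independent inputs. One is $a_0=\tanh Y_u(t)$. The others are the posterior means $a_1,\dots,a_d$ of $\sigma_u$ given the observations in each child branch.

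For $i\ge1$ we have $|a_i|\le\lambda$. Also $\E a_i^2\ge\kappa$ by \eqref{eq:kappa}, because the observations in a child branch determine its wave. Put $x_u=a_0\oplus\dots\oplus a_d$. The input from a child $c\in\Lambda$ is $\lambda x_c$.

Define $\varphi_{v_1}(x)=\lambda^2x^2$. For a child $c\in\Lambda$ of $u$, define $\varphi_c(x)=(\varphi_u*b_c)(\lambda x)$, where $b_c$ combines the inputs at $u$ other than the one from $c$. Let $\mathcal D_u=\mathcal D(\varphi_u;x_u)$.

Apply \eqref{eq:stringy} repeatedly to separate the inputs at $u$. Keep the last term only when separating $a_1$ from $a_2$, where the test function is $\varphi_u*b$ with $b=a_0\oplus a_3\oplus\dots\oplus a_d$. We have $|\operatorname{artanh}b|\le|Y_u(t)|+d\beta$, so $\E(1-b^2)^2$ is bounded below. By \eqref{eq:second}, there is a constant $c_1>0$ with
\[
\mathcal D_u\ge\sum_{c\in\Lambda\text{ child of }u}\mathcal D_c+c_1\inf\varphi_u'' .
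\]
Summing over $u$ gives $c_1\sum_u\inf\varphi_u''\le\mathcal D_{v_1}\le2$.

\emph{Identifying the second derivative.}
Let $\mu_v,\mu_u,\mu_{vu}$ be the posterior means of $\sigma_v,\sigma_u,\sigma_v\sigma_u$, given the observations in the branch other than those at and below $u$. By Bayes' rule and induction along the path,
\[
\varphi_u(x)=\E\frac{(\mu_v+x\mu_{vu})^2}{1+x\mu_u},\qquad\text{so}\qquad
\varphi_u''(x)=2\,\E\frac{(\mu_{vu}-\mu_v\mu_u)^2}{(1+x\mu_u)^3}.
\]
In this posterior, $u$ and $v$ are unobserved leaves. So each of the four probabilities $p_{\pm\pm}$ is at least $(1-\lambda)^2/4$. The omitted observations change only the fields at $u$ and $v$, so $\bar\rho(v,u)$ is the same as in the full posterior. Hence
\[
\mu_{vu}-\mu_v\mu_u=4(A+B)^2\bar\rho(v,u)\ge(1-\lambda)^4\bar\rho(v,u).
\]
Thus $\inf\varphi_u''\ge\frac14(1-\lambda)^8\,\E\bar\rho(v,u)^2$. Sum over $u$ and over the choices of $v_1$.
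\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:susc}]
Let $e(v,u)=\E\bar\rho(v,u)^2$ and
\[
e_k=\max_{v\in\Lambda}\sum_{u\in\Lambda:\ \dist(v,u)=k}e(v,u).
\]
By ($*$), $e(v,u)\le e(v,w)e(w,u)$ for $w$ on the path from $v$ to $u$. Hence $e_{k+l}\le e_ke_l$. Cutting a path of length $k$ at each of its $k+1$ vertices, and using Lemma \ref{lem:first} twice, gives $(k+1)e_k\le C_0^2$. So $e_k\le1/2$ for a fixed $k$, and $e_k$ decays exponentially with uniform constants. Choose $\alpha>0$ so small that $e^\alpha\lambda^2\le1$ and $\sum_ke^{\alpha k}e_k\le C_1$ for a constant $C_1$.

Expand $Q_w^p$ as a sum over $u_1,\dots,u_p$. Each term is a product of edge factors $e^\alpha\rho^2\le1$, with multiplicities. Keep just one factor for each edge of the subtree spanned by $w,u_1,\dots,u_p$. Cut that subtree into paths at these vertices and at its branch points. By ($*$), the expectation of the term is at most the product, over these paths $[v,u]$, of $e^{\alpha\dist(v,u)}e(v,u)$.

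Allowing paths of length zero, we can index the paths by the $2p-1$ edges of a binary tree with a root edge and $p$ labeled leaves. There are $(2p-3)!!\le2^pp!$ such trees. For each of them, sum over the positions of its nodes, from the leaves upward. Each edge contributes a factor of at most $C_1$. Therefore $\E Q_w^p\le2^pp!\,C_1^{2p-1}$.
\end{proof}

\subsection{Dependence on distant noise}\label{sec:sens}

We bound $K_t$ on a scale of weighted spaces, as in Ovsyannikov's method for evolution equations. Cutting each path at its vertex nearest the root is the idea behind Haagerup's inequality \cite{Haa79}.

\begin{proof}[Proof of Lemma \ref{lem:sens}]
By Lemma \ref{lem:susc}, there is $c>0$ with $\E e^{cQ_w}\le2$ for all $w$. Put
\[
C_2=\frac{2\log d}c,\qquad\Xi_t=\max_{w\in\Lambda}(Q_w-C_2|w|)_+ .
\]
Then $\E e^{c\Xi_t}\le1+2\sum_wd^{-2|w|}\le C$. So $\|\Xi_t\|_{L^p}\le Cp$ for all $p\ge1$.

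Let $a_0=\alpha/4$ and $\|z\|_a^2=\sum_ue^{2a|u|}z_u^2$. We claim that, for $0\le a'<a\le a_0$,
\begin{equation}\label{eq:scale}
\|K_tz\|_{a'}\le C\Bigl(\Xi_t+\frac1{a-a'}\Bigr)\|z\|_a .
\end{equation}

Write $u\succeq w$ if $w$ lies on the path from $o$ to $u$. Define $\tilde z\ge0$ by
\[
\tilde z_w^2=\sum_{u\succeq w}e^{-\alpha\dist(w,u)}z_u^2 .
\]
Summing a geometric series over the ancestors of $u$ shows that $\|\tilde z\|_b\le C\|z\|_b$ whenever $|b|\le a_0$.

If $w$ is the last common ancestor of $u$ and $v$, then $0\le K_t(u,v)\le\rho_t(w,u)\rho_t(w,v)$. By Cauchy--Schwarz,
\[
|\langle y,K_tz\rangle|\le\sum_w\Bigl(\sum_{u\succeq w}\rho_t(w,u)|y_u|\Bigr)\Bigl(\sum_{v\succeq w}\rho_t(w,v)|z_v|\Bigr)\le\sum_wQ_w\tilde y_w\tilde z_w .
\]
Also
\[
Q_w\le\Xi_t+C_2|w|\le\Bigl(\Xi_t+\frac{C_2}{a-a'}\Bigr)e^{(a-a')|w|}.
\]
So $|\langle y,K_tz\rangle|\le C(\Xi_t+1/(a-a'))\|y\|_{-a'}\|z\|_a$, which proves \eqref{eq:scale} by duality.

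Apply \eqref{eq:scale} $n$ times, lowering the weight from $a_0$ to $a_0/2$ in equal steps. For any times $t_1,\dots,t_n$, H\"older's inequality gives
\[
\bigl(\E\|K_{t_n}\cdots K_{t_1}\mathbf 1_o\|_{a_0/2}^2\bigr)^{1/2}\le\prod_{i=1}^nC\bigl\|\Xi_{t_i}+2n/a_0\bigr\|_{L^{2n}}\le(C_3n)^n .
\]
The matrices $K_t$ are symmetric. So row $o$ of $\Psi_{t,x}-\mathrm{Id}$ is the sum, over $n\ge1$, of integrals of such vectors over time simplices of volume at most $\delta^n/n!$. Its norm in $L^2(\|\cdot\|_{a_0/2})$ is therefore at most
\[
\sum_{n\ge1}\frac{(C_3n\delta)^n}{n!}\le\sum_{n\ge1}(eC_3\delta)^n\le1,
\]
provided that $\delta\le1/(2eC_3)$.
\end{proof}

\section{AI methodology}
This manuscript, including its proofs, was produced by an AI model. It has not been refereed or formally verified.

\begin{thebibliography}{HHMRS26}
\small
\bibitem[ABS23]{ABS23} T. Austin, L. Bowen and C. Shriver. Algebraic dynamical systems from LDPC codes satisfy a strong negation of the weak Pinsker property. arXiv:2312.17387.
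\bibitem[Aus18]{Aus18} T. Austin. Measure concentration and the weak Pinsker property. \emph{Publ. Math. IH\'ES} 128, 2018.
\bibitem[Bow10]{Bow10} L. Bowen. The ergodic theory of free group actions: entropy and the $f$-invariant. \emph{Groups Geom. Dyn.} 4, 2010.
\bibitem[Bow11]{Bow11} L. Bowen. Weak isomorphisms between Bernoulli shifts. \emph{Israel J. Math.} 183, 2011.
\bibitem[Bow22]{Bow22} L. Bowen. Sofic homological invariants and the weak Pinsker property. \emph{Amer. J. Math.} 144, 2022.
\bibitem[DMN92]{DMN92} G. Da Prato, P. Malliavin and D. Nualart. Compact families of Wiener functionals. \emph{C. R. Acad. Sci. Paris} 315, 1992.
\bibitem[EKPS00]{EKPS00} W. Evans, C. Kenyon, Y. Peres and L. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10, 2000.
\bibitem[Eld13]{Eld13} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
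\bibitem[FO70]{FO70} N. Friedman and D. Ornstein. On isomorphism of weak Bernoulli transformations. \emph{Adv. Math.} 5, 1970.
\bibitem[GMRS20]{GMRS20} D. Gandolfo, C. Maes, J. Ruiz and S. Shlosman. Glassy states: the free Ising model on a tree. \emph{J. Stat. Phys.} 180, 2020.
\bibitem[Haa79]{Haa79} U. Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.} 50, 1979.
\bibitem[HHMRS26]{HHMRS26} S. B. Hopkins, Y. Hua, S. Mohanty, A. Rajaraman and D. Steurer. Optimal robust community detection. arXiv preprint, November 2026.
\bibitem[JL26]{JL26} J. Jiang and S. Lang. The free state for the Potts model on Cayley trees is either extremal or glassy. arXiv:2607.05138.
\bibitem[Kie84]{Kie84} J. C. Kieffer. A simple development of the Thouvenot relative isomorphism theory. \emph{Ann. Probab.} 12, 1984.
\bibitem[KS66]{KS66} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37, 1966.
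\bibitem[KY76]{KY76} D. Knuth and A. Yao. The complexity of nonuniform random number generation. In \emph{Algorithms and Complexity}, Academic Press, 1976.
\bibitem[Lyo17]{Lyo17} R. Lyons. Factors of IID on trees. \emph{Combin. Probab. Comput.} 26, 2017.
\bibitem[NSZ22]{NSZ22} D. Nam, A. Sly and L. Zhang. Ising model on trees and factors of IID. \emph{Comm. Math. Phys.} 389, 2022.
\bibitem[OAI26]{OAI26} OpenAI. The sharp factor-of-IID threshold for the free Ising model on regular trees. Preprint, github.com/openai/math, September 2026.
\bibitem[Orn70]{Orn70} D. Ornstein. Bernoulli shifts with the same entropy are isomorphic. \emph{Adv. Math.} 4, 1970.
\bibitem[Orn73]{Orn73} D. Ornstein. A mixing transformation for which Pinsker's conjecture fails. \emph{Adv. Math.} 10, 1973.
\bibitem[Sew18]{Sew18} B. Seward. The Koopman representation and positive Rokhlin entropy. arXiv:1804.05270.
\bibitem[Sew20]{Sew20} B. Seward. Positive entropy actions of countable groups factor onto Bernoulli shifts. \emph{J. Amer. Math. Soc.} 33, 2020.
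\bibitem[Ste75]{Ste75} A. M. Stepin. Bernoulli shifts on groups. \emph{Dokl. Akad. Nauk SSSR} 223, 1975.
\bibitem[Tho75]{Tho75} J.-P. Thouvenot. Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli. \emph{Israel J. Math.} 21, 1975.
\bibitem[Tho77]{Tho77} J.-P. Thouvenot. On the stability of the weak Pinsker property. \emph{Israel J. Math.} 27, 1977.
\bibitem[vdB93]{vdB93} J. van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152, 1993.
\bibitem[YP22]{YP22} Q. Yu and Y. Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. arXiv:2211.15242.
\bibitem[YW71]{YW71} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 1971.
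\end{thebibliography}

\end{document}
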